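# One join matrix suffices: real and quaternionic R-matrices for virtual link invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regts, Schrijver and Sevenster characterized the partition functions of real R-matrices by multiplicativity, the inequality $f(\bigcirc)\ge0$, three equations, and positive semidefiniteness of an infinite sequence of join matrices $M_{f,k}$. They asked what happens when $f(\bigcirc)<0$. We show that one obtains exactly the partition functions of quaternionic R-matrices. For both signs, the single matrix $M_{f,k}$ suffices whenever $2-4k\le f(\bigcirc)\le 2k-1$, and this interval is best possible for every $k$. We also replace multiplicativity by a growth condition and obtain a unique integral representation. The key step is that all relations among partition functions of a given dimension are joins with one fixed element.

## 1. Introduction

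### 1.1 Diagrams and joins

A *tangle* with $d$ crossings and $2s$ ends is given by a perfect matching $L$ on $[4d+2s]$ and a number of free circles $\bigcirc$. The points $4j-3,\dots,4j$ are the half-edges at crossing $j$ in cyclic order, the first and third forming the overcrossing. The last $2s$ points are the labelled ends.

Two matchings give the same tangle if they differ by an element of the group $Q_d\cong\mathfrak S_2\wr\mathfrak S_d$. This group is generated by the permutations of the $d$ blocks and the elements $(4j-3,4j-1)(4j-2,4j)$. **Every element of $Q_d$ is an even permutation.**

A *virtual link diagram* is a tangle without ends. Let $\mathcal G$ be the set of diagrams. Disjoint union makes $\mathbb R\mathcal G$ the polynomial algebra on the connected diagrams. Functions $f:\mathcal G\to\mathbb R$ are extended linearly, and $f$ is *multiplicative* if it is a unital algebra homomorphism. Gluing equally labelled ends of two tangles gives a diagram $T\cdot T'$.

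For a diagram $G$ and a sequence of $k$ distinct crossings, delete these crossings and regard their half-edges as ends $1,\dots,4k$, averaging over the $2^k$ allowed numberings. Let $\partial^kG$ be the sum of the results over all such sequences. The *$k$-join* and the *$k$-th join matrix* of [RSS] are
$$G\vee_kH=\partial^kG\cdot\partial^kH,\qquad M_{f,k}=\big(f(G\vee_kH)\big)_{G,H\in\mathcal G}.$$
The function $f$ is *weakly reflection positive* if $M_{f,k}\succeq0$ for all $k\ge0$.

The Reidemeister moves are encoded by the following differences of tangles. A symbol $X$ is a crossing, a repeated index is an edge, a free index is an end, and $\delta$ is an arc.
$$\rho_1=X_{iaaj}-\delta_{ij},\qquad \rho_2=X_{ijab}X_{alkb}-\delta_{ik}\delta_{jl},$$
$$\rho_3=X_{iabh}X_{jkca}X_{bclm}-X_{ijbc}X_{bkla}X_{camh}.$$
Thus $\rho_i$ has $2i$ ends, and $f$ is a *virtual link invariant* if $f(\rho_i\cdot T)=0$ for all $i$ and $T$.

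### 1.2 Previous results

Following Szegedy's work on edge-colouring models [Sz], Schrijver [Sch] characterized real $n$-state partition functions on $\mathcal G$. His conditions are multiplicativity, vanishing of a determinantal relation against all tangles with $2n+2$ ends, and positivity on all tangles with four ends. The best known characterization by joins is the following.

**Theorem (Regts–Schrijver–Sevenster [RSS]).** *A function $f:\mathcal G\to\mathbb R$ is the partition function of a real R-matrix if and only if $f(\bigcirc)\ge0$, $f$ is multiplicative and weakly reflection positive, and $f(\rho_i\cdot\rho_i)=0$ for $i=1,2,3$.*

They also proved that a multiplicative, weakly reflection positive $f$ has $f(\bigcirc)$ in
$$\Lambda=\{\dots,-6,-4,-2,0,1,2,3,\dots\},$$
and they asked for a classification of such link invariants with $f(\bigcirc)<0$.

For graphs, Regts and Sevenster [RS] introduced complex symplectic partition functions and characterized them by linear relations and by rank growth. Whistler [W] recently characterized complex orthosymplectic partition functions by rank growth. These results use arbitrary fragments and produce complex tensors. They do not address positivity of joins.

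### 1.3 Real and quaternionic models

For $x\in\Lambda$ define the following data.

- If $x=n\ge0$, put $\varepsilon=1$, $N=n$, $g=I_n$ and $K_x=O(n)$.
- If $x=-2m<0$, put $\varepsilon=-1$, $N=2m$ and $g=J\oplus\dots\oplus J$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $K_x=Sp(2m,\mathbb C)\cap U(2m)$.

In both cases $g^{\mathsf T}=\varepsilon g$, $g^2=\varepsilon I$ and $x=\varepsilon N$. Give $V=\mathbb C^N$ the bilinear form $(u,v)=u^{\mathsf T}gv$, and extend it to tensor powers.

On $V^{\otimes2s}$ this form is symmetric, and $u\mapsto g^{\otimes2s}\bar u$ is an antilinear involution commuting with $K_x$. Call its fixed points *self-conjugate*. A self-conjugate $u$ satisfies $(u,u)=\|u\|^2$, the sum of the squared absolute values of its coordinates. Hence
$$W_x=\{R\in V^{\otimes4}: R\text{ is self-conjugate and }R_{ijkl}=R_{klij}\}$$
is a Euclidean space on which $K_x$ acts orthogonally. For $x\ge0$ its elements are the usual real vertex models. For $x<0$ we call them *quaternionic* models, because $v\mapsto g\bar v$ is then a quaternionic structure on $V$.

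Let $h$ be a matrix with $h^{\mathsf T}=\varepsilon h$, viewed as a 2-tensor. Put $\varepsilon(\pi)=1$ if $\varepsilon=1$, and $\varepsilon(\pi)=\operatorname{sgn}\pi$ otherwise. With $L_0=\{\{1,2\},\dots,\{2r-1,2r\}\}$, define
$$\theta_h(\pi L_0)=\varepsilon(\pi)\,\pi\, h^{\otimes r}\qquad(\pi\in\mathfrak S_{2r}).$$
This is well defined, since the stabilizer of $L_0$ acts on $h^{\otimes r}$ by $\varepsilon(\pi)$.

For $R\in W_x$ and a tangle $T$ with matching $L$, $d$ crossings and $c$ free circles, define $T(R)\in V^{\otimes2s}$ by
$$(T(R),u)=x^c\,\big(\theta_g(L),R^{\otimes d}\otimes u\big)\qquad(u\in V^{\otimes2s}).\tag{1}$$
This does not depend on the choice of $L$, because $Q_d$ consists of even permutations fixing $R^{\otimes d}$. The tensor $T(R)$ is self-conjugate, since $R$ and $\theta_g(L)$ are.

The *partition function* of $R$ is $f_R(G)=G(R)$. It is real-valued and multiplicative, with $f_R(\bigcirc)=x$. For $x\ge0$ it is the usual state sum. For $x<0$ it is the analogue of the skew partition function of [RS], with an added reality condition. We call $R$ an *R-matrix* if $\rho_i(R)=0$ for $i=1,2,3$. For $x\geq 0$ this is the definition in [RSS].

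### 1.4 New results

**Theorem 1.** *Let $k\ge1$, let $f:\mathcal G\to\mathbb R$ be multiplicative, and suppose that $x=f(\bigcirc)$ lies in $[2-4k,\,2k-1]$. The following are equivalent.*

*(a) $M_{f,k}\succeq0$.*

*(b) $f$ is weakly reflection positive.*

*(c) $x\in\Lambda$ and $f=f_R$ for some $R\in W_x$.*

*In that case $R$ is unique up to $K_x$. Moreover, $R$ is an R-matrix if and only if $f(\rho_i\cdot\rho_i)=0$ for $i=1,2,3$, if and only if $f$ is a virtual link invariant.*

Every real number lies in one of these intervals. So **the multiplicative, weakly reflection positive virtual link invariants with $f(\bigcirc)<0$ are exactly the partition functions of quaternionic R-matrices.** This answers the question of [RSS]. Theorem 1 also strengthens their theorem for $f(\bigcirc)=n\ge0$: only the matrix with $k=\lceil(n+1)/2\rceil$ is needed.

**Theorem 2.** *Let $k\ge1$, and suppose that either*

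*(a) $x\notin\Lambda$ and $x\notin[2-4k,\,2k-1]$, or*

*(b) $x\notin[4-8k,\,4k-2]$.*

*Then there is a multiplicative virtual link invariant $f$ with $f(\bigcirc)=x$ and $M_{f,0},\dots,M_{f,k}\succeq0$ that is not weakly reflection positive.*

By (a), neither endpoint in Theorem 1 can be improved. By (b), $k$ must grow linearly even if $f(\bigcirc)$ is known in advance to be $n$ or $-2n$. In that situation the least sufficient $k$ lies between $(n+2)/4$ and $\lceil(n+1)/2\rceil$; we do not determine it exactly.

Finally, we remove multiplicativity. Let $\mathcal X$ be the disjoint union of the orbit spaces $W_x/K_x$ for $x\in\Lambda$.

**Theorem 3.** *Let $f:\mathcal G\to\mathbb R$ satisfy $r_G:=\sup_{t\ge1}|f(G^t)|^{1/t}<\infty$ for each connected diagram $G$. Choose an integer $k$ with $2k-1\ge r_\bigcirc$. The following are equivalent.*

*(a) $M_{f,0}$, $M_{f,1}$ and $M_{f,k}$ are positive semidefinite.*

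*(b) $f$ is weakly reflection positive.*

*(c) $f=\int f_R\,d\mu(R)$ for a finite, positive, compactly supported Borel measure $\mu$ on $\mathcal X$.*

*The measure is unique, and $f$ is a virtual link invariant if and only if $\mu$ is supported on R-matrices.*

The growth condition holds for every multiplicative $f$, and it is necessary for (c).

From [RSS, RSS2] we take the interpretation of joins as derivatives and the use of the Hanlon–Wales and Procesi–Schwarz theorems. In [RSS], a relation with $d$ crossings is shown to hold by using $M_{f,d}$, so all the matrices are used. The new step is Theorem 9 below, which writes the relations of every degree as $k$-joins with one element.

## 2. Tensor calculus

Fix $x\in\Lambda$ in this section.

**Lemma 4.** *For tangles $T,T'$ with $2s$ ends and $R\in W_x$,*
$$f_R(T\cdot T')=\varepsilon^s\,(T(R),T'(R)).$$

*Proof.* Let $C$ contract two adjacent tensor positions $p,p+1$ with the form. Let $L^*$ be obtained from a matching $L$ by gluing $p$ to $p+1$ and discarding a circle if one arises. We claim that
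$$C\theta_g(L)=\begin{cases}\varepsilon x\,\theta_g(L^*)&\text{if }\{p,p+1\}\in L,\\ \varepsilon\,\theta_g(L^*)&\text{otherwise.}\end{cases}$$
Moving an adjacent pair past other positions is an even permutation. So, by equivariance, the two cases reduce to
$$\sum_{a,b}g_{ab}g_{ab}=N=\varepsilon x,\qquad \sum_{a,b}g_{ia}g_{ab}g_{bj}=\varepsilon g_{ij}.$$

Now let $L,L'$ be the matchings of $T,T'$, so that $\theta_g(L)\otimes\theta_g(L')=\theta_g(L\sqcup L')$. Moving the crossing blocks to the front is an even permutation. Interleaving the two lists of $2s$ ends has sign $(-1)^{s(2s-1)}=(-1)^s$, and so contributes $\varepsilon^s$. The $2s$ contractions then glue the ends. They contribute $\varepsilon^{2s}=1$ and a factor $x$ for each new circle. Pairing with the copies of $R$ gives the formula. ∎

Let $A=\bigoplus_dA_d$ be the subalgebra spanned by the diagrams without free circles, graded by the number of crossings. Thus $\mathbb R\mathcal G=A[\bigcirc]$. Define a graded algebra homomorphism
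$$P_x:A\to\mathbb R[W_x]^{K_x},\qquad P_x(a)(R)=f_R(a).$$

This map is surjective. Indeed, a homogeneous invariant of degree $d$ has the form $(u,R^{\otimes d})$ with $u$ a $K_x$-invariant tensor. The group $K_x$ is Zariski dense in $O(n,\mathbb C)$ or $Sp(2m,\mathbb C)$. The first fundamental theorem [GW, Chapter 5] therefore says that $u$ is a complex combination of the $\theta_g(L)$. So the invariant is a complex combination of the real polynomials $P_x(G)$, and we take real parts.

Apply the product rule to (1). Since permutations of blocks are even, the $k$-th derivative of $P_x(a)$ at $R$, viewed in $W_x^{\otimes k}$, is $(\partial^ka)(R)$. Lemma 4 with $s=2k$ gives
$$f_R(a\vee_kb)=\big(\nabla^kP_x(a)(R),\nabla^kP_x(b)(R)\big).\tag{2}$$
Free circles factor out of joins, so every $f_R$ is weakly reflection positive.

We use the following form of the theorem of Procesi and Schwarz [PS]. *Let a compact Lie group $K$ act orthogonally on a Euclidean space $W$. An algebra homomorphism $F:\mathbb R[W]^K\to\mathbb R$ is evaluation at a point of $W$ if and only if $F((\nabla p,\nabla p))\ge0$ for all $p\in\mathbb R[W]^K$.*

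**Lemma 5.** *Let $f$ be multiplicative, with $f(\bigcirc)=x\in\Lambda$, $f(\ker P_x)=0$ and $M_{f,1}\succeq0$. Then $f=f_R$ for some $R\in W_x$.*

*Proof.* On $A$ we have $f=F\circ P_x$ for an algebra homomorphism $F:\mathbb R[W_x]^{K_x}\to\mathbb R$. For $p=P_x(a)$, equation (2) gives $F((\nabla p,\nabla p))=f(a\vee_1a)\ge0$. Apply the Procesi–Schwarz theorem. ∎

## 3. Leading terms in the diagram algebra

Let $B_r$ be the real vector space with the perfect matchings on $[2r]$ as an orthonormal basis. For $y\in\mathbb R$, let $Z_r(y)$ be the matrix with entries $y^{\ell(L,L')}$, where $\ell(L,L')$ is the number of components of $L\cup L'$. Write $S^\nu$ for a Specht module and $\lambda'$ for the conjugate of a partition $\lambda$.

The theorem of Hanlon and Wales [HW] states: *$B_r=\bigoplus_{\lambda\vdash r}B_\lambda$ with $B_\lambda\cong S^{2\lambda}$, and $Z_r(y)$ acts on $B_\lambda$ by the scalar*
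$$z_\lambda(y)=\prod_{(i,j)\in\lambda}(y+2j-i-1).\tag{3}$$
Here $i$ is the row and $j$ the column of a cell. The decomposition is orthogonal. From (3), for integers $n,m\ge0$,
$$z_\lambda(n)=0\iff\lambda'_1\ge n+1,\qquad z_\lambda(-2m)=0\iff\lambda_1\ge m+1.\tag{4}$$

Identify $A_d$ with $B_{2d}^{Q_d}$ by sending a diagram to the average of its matchings. Then
$$A_d=\bigoplus_{\lambda\vdash2d}A_\lambda,\qquad A_\lambda=B_\lambda^{Q_d}.$$
Write $a_\lambda$ for the component of $a$ in $A_\lambda$. For nonzero homogeneous $a$, define
$$v_+(a)=\max\{\lambda:a_\lambda\ne0\},\qquad v_-(a)=\max\{\lambda':a_\lambda\ne0\},$$
with maxima taken in lexicographic order. Partitions are added coordinatewise. The next lemma is a version of the classical fact that a product of highest weight vectors is a nonzero highest weight vector.

**Lemma 6.** *For nonzero homogeneous $a,b\in A$, we have $v_\pm(ab)=v_\pm(a)+v_\pm(b)$.*

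*Proof.* Fix a sign $\varepsilon$ and indeterminates $t_1,\dots,t_r$, where $r\ge2\deg(ab)$. Put
$$h=\operatorname{diag}(t_1,\dots,t_r)\ \text{ if }\varepsilon=1,\qquad h=t_1J\oplus\dots\oplus t_rJ\ \text{ if }\varepsilon=-1.$$
Take further commuting indeterminates $Y_{ijkl}=Y_{klij}$. For a diagram $G\in A_d$ with matching $L$, set
$$\Phi(G)=\sum_{i_1,\dots,i_{4d}}\theta_h(L)_{i_1\dots i_{4d}}\,Y_{i_1i_2i_3i_4}\cdots Y_{i_{4d-3}\dots i_{4d}}.$$
This defines an algebra homomorphism $\Phi:A\to\mathbb R[Y][t]$. Lexicographic leading exponents in $t$ add under multiplication. It therefore suffices to prove:

> If $\lambda\vdash2d\le r$ and $0\ne u\in A_\lambda$, then $\Phi(u)\neq0$, and its leading exponent is $\lambda$ for $\varepsilon=1$ and $\lambda'$ for $\varepsilon=-1$.

Put $(\omega,\nu)=(\lambda,2\lambda)$ if $\varepsilon=1$, and $(\omega,\nu)=(\lambda',(2\lambda)')$ if $\varepsilon=-1$. Twist the action of $\mathfrak S_{4d}$ on $B_{2d}$ by $\varepsilon(\pi)$. Then $\theta_h$ is equivariant, and $B_\lambda$ is the only copy of $S^\nu$ in $B_{2d}$.

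Let $\theta^\alpha$ be the coefficient of $t^\alpha$ in $\theta_h$. It maps $B_{2d}$ equivariantly to the span of the basis tensors of content
$$(2\alpha_1,2\alpha_2,\dots)\ \text{ if }\varepsilon=1,\qquad(\alpha_1,\alpha_1,\alpha_2,\alpha_2,\dots)\ \text{ if }\varepsilon=-1.$$
This span is a Young permutation module. It contains $S^\nu$ only if $\nu$ dominates the sorted content [Sa, §2.4]. Hence $\theta^\alpha(B_\lambda)=0$ whenever $\alpha>\omega$ lexicographically.

Next we show that $\theta^\omega$ is injective on $B_\lambda$. Number the cells of the Young diagram $2\lambda$ row by row.

- If $\varepsilon=1$, let $w=\sum_\pi\operatorname{sgn}(\pi)\,\pi L_0$, summed over the column group. Consider the coordinate of $\theta_h(w)$ that assigns index $i$ to every cell of row $i$. Columns $2j-1$ and $2j$ contribute $\lambda'_j!$ times the leading principal minor of $h$ of order $\lambda'_j$. The coordinate is thus a nonzero multiple of $\prod_jt_1\cdots t_{\lambda'_j}=t^\lambda$.
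- If $\varepsilon=-1$, let $w$ be the sum of the matchings $\pi L_0$ over the row group, so that $\theta_h(w)=\sum_\pi\operatorname{sgn}(\pi)\,\pi h^{\otimes2d}$. Consider the coordinate that assigns index $j$ to every cell of column $j$. Row $i$ contributes $2^{\lambda_i}\lambda_i!$ times the leading principal Pfaffian of $h$ of order $2\lambda_i$. The coordinate is thus a nonzero multiple of $\prod_it_1\cdots t_{\lambda_i}=t^{\lambda'}$.

In both cases $\theta^\omega(w)$ is a nonzero vector in the permutation module of content $\nu$, and it is alternating under the column group of a tableau of shape $\nu$. Such a vector is a multiple of a polytabloid [Sa, §2.4]. So the image of $\theta^\omega$ contains $S^\nu$, and $\theta^\omega$ is injective on $B_\lambda$.

Finally, $\theta^\omega(u)$ is nonzero, and it is $Q_d$-invariant because $Q_d$ consists of even permutations. Two index sequences give the same monomial in $Y$ exactly when they lie in one $Q_d$-orbit. So no cancellation occurs, and the coefficient of $t^\omega$ in $\Phi(u)$ is nonzero. ∎

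A *hook* is a partition of the form $(p,1^q)$.

**Lemma 7.** *For every hook $\kappa$ of even size, $A_\kappa\ne0$.*

*Proof.* The group $Q_1$ fixes all three matchings on $[4]$, so $A_{(2)}$ and $A_{(1,1)}$ are nonzero. By Lemma 6, the set of $\lambda$ with $A_\lambda\ne0$ is closed under $\lambda+\eta$ and under $\lambda\cup\eta:=(\lambda'+\eta')'$. It therefore contains $(2i)$ and $(1^{2j})$ for $i,j\ge1$. It also contains $(2i)\cup(1^{2j})=(2i,1^{2j})$ and $(2i)+(1^{2j})=(2i+1,1^{2j-1})$. ∎

**Lemma 8.** *If $x\in[2-4k,\,2k-1]$ and $z_\kappa(x)\ge0$ for all hooks $\kappa\vdash2k$, then $x\in\Lambda$.*

*Proof.* Suppose $x\notin\Lambda$. If $x>0$, then $p-2<x<p-1$ for some $2\le p\le2k$. For the hook with $p$ rows, exactly one factor of (3) is negative and the others are positive.

If $x<0$, then $-2(p-1)<x<-2(p-2)$ for some $2\le p\le2k$. For the hook with $p$ columns, exactly one factor is positive and the other $2k-1$ are negative. In both cases $z_\kappa(x)<0$. ∎

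## 4. Every relation is a join with one element

Let $\langle\cdot,\cdot\rangle$ be $d!$ times the inner product that $A_d$ inherits from $B_{2d}$. If $G,H\in A_d$ have matchings $L,L'$, then
$$G\vee_dH=2^{-d}d!\sum_{q\in Q_d}\bigcirc^{\ell(L,qL')}.$$
Consequently, for $a,b\in A_d$ and $y\in\mathbb R$,
$$[a,b]_y:=\frac1{d!}(a\vee_db)\Big|_{\bigcirc=y}=\sum_{\lambda\vdash2d}z_\lambda(y)\langle a_\lambda,b_\lambda\rangle.\tag{5}$$

For $x\in\Lambda$, equation (2) gives $d!\,[a,b]_x=(\nabla^dP_x(a),\nabla^dP_x(b))$. The form on the right is positive definite, and a homogeneous polynomial of degree $d$ is determined by its $d$-th derivative. So $\ker P_x\cap A_d$ is the radical of $[\cdot,\cdot]_x$. That is,
$$\ker P_x=\bigoplus_{z_\lambda(x)=0}A_\lambda.\tag{6}$$

For $\gamma\in A_k$ define
$$D^y_\gamma H=\frac1{k!}(\gamma\vee_kH)\Big|_{\bigcirc=y}.$$
This maps $A_{d+k}$ to $A_d$ and depends polynomially on $y$. For $a\in A_d$ and $H\in A_{d+k}$,
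$$[a,D^y_\gamma H]_y=[a\gamma,H]_y.\tag{7}$$
To see this, take $a,\gamma,H$ to be diagrams. The right side sums the averaged gluings over all bijections from the crossings of $a\sqcup\gamma$ to those of $H$. The left side enumerates the same bijections by first choosing their restriction to $\gamma$.

**Theorem 9.** *Let $x\in\Lambda\cap[2-4k,\,2k-1]$. Let $\kappa\vdash2k$ be the hook with $n+1$ rows if $x=n\ge0$, and the hook with $m+1$ columns if $x=-2m<0$. Then every nonzero $\gamma\in A_\kappa$ satisfies*
$$\ker P_x=D^x_\gamma(A).$$

*Proof.* The bounds on $x$ ensure that $\kappa$ exists, and $z_\kappa(x)=0$ by (4). Fix $d$. For $a\in A_d$ and $H\in A_{d+k}$, two applications of (7) give
$$[a,D^x_\gamma H]_x=[a\gamma,H]_x=[\gamma,D^x_aH]_x=0.$$
Hence $D^x_\gamma(A_{d+k})\subseteq\ker P_x\cap A_d$.

These spaces are finite-dimensional. To prove equality, it suffices to find, for each nonzero $a\in\ker P_x\cap A_d$, an element $H\in A_{d+k}$ with $\langle a,D^x_\gamma H\rangle\ne0$.

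If $x\ge0$, put $\lambda=v_+(a)$ and $\nu=\lambda+\kappa$. If $x<0$, define $\lambda$ and $\nu$ by $\lambda'=v_-(a)$ and $\nu'=\lambda'+\kappa'$. By Lemma 6,
$$H:=(a_\lambda\gamma)_\nu\ne0,\qquad(a_\eta\gamma)_\nu=0\quad\text{for }\eta\ne\lambda.$$
Since $H\in A_\nu$, equations (5) and (7) give, for every $\eta\vdash2d$,
$$z_\eta(y)\,\langle a_\eta,D^y_\gamma H\rangle=z_\nu(y)\,\langle a_\eta\gamma,H\rangle.$$
This is an identity of polynomials in $y$. Divide by $z_\eta(y)$, sum over $\eta$, and only then set $y=x$. The result is
$$\langle a,D^x_\gamma H\rangle=\langle H,H\rangle\prod_{(i,j)\in\nu\setminus\lambda}(x+2j-i-1).\tag{8}$$

By (6) we have $z_\lambda(x)=0$. We use (4) to check that no factor in (8) vanishes.

- If $x=n\ge0$, then $\lambda$ has at least $n+1$ rows. The cells of $\nu\setminus\lambda$ therefore have $i\le n+1$ and $j\ge2$. Each factor is at least $2$.
- If $x=-2m<0$, then $\lambda$ has at least $m+1$ columns. The cells of $\nu\setminus\lambda$ therefore have $j\le m+1$ and $i\ge2$. Each factor is at most $-1$.

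So (8) is nonzero. ∎

**Corollary 10.** *Let $x\in\Lambda\cap[2-4k,\,2k-1]$. Let $f:\mathbb R\mathcal G\to\mathbb R$ be linear, with $f(\bigcirc\,a)=xf(a)$ for all $a$, and suppose $M_{f,k}\succeq0$. Then $f(\ker P_x)=0$.*

*Proof.* By Lemma 7 there is a $\gamma$ as in Theorem 9. By (5), $f(\gamma\vee_k\gamma)=0$. The Cauchy–Schwarz inequality gives $f(\gamma\vee_kH)=0$ for all $H$. So $f$ vanishes on $D^x_\gamma(A)=\ker P_x$. ∎

## 5. Proof of Theorem 1

We saw in Section 2 that (c) implies (b), and (b) trivially implies (a). Assume (a).

For each hook $\kappa\vdash2k$, choose $0\ne\gamma\in A_\kappa$. By (5),
$$0\le f(\gamma\vee_k\gamma)=k!\,z_\kappa(x)\langle\gamma,\gamma\rangle.$$
Lemma 8 gives $x\in\Lambda$, and Corollary 10 gives $f(\ker P_x)=0$. If $x=0$, then $f$ vanishes on all nonempty diagrams, so it is the partition function of the unique element of $W_0$. Assume $x\ne0$. By Lemma 5, it remains to show that the form
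$$\Gamma(a,b)=f(a\vee_1b)$$
is positive semidefinite. Adding constants to $a$ or $b$ does not change $\Gamma(a,b)$, so we may work in $\ker f$.

For $a_1,\dots,a_k,b_1,\dots,b_k\in\ker f$ we have
$$f\big((a_1\cdots a_k)\vee_k(b_1\cdots b_k)\big)=k!\sum_{\pi\in\mathfrak S_k}\prod_{i=1}^k\Gamma(a_i,b_{\pi(i)}).\tag{9}$$
Indeed, group the terms of the join according to which factor contains each chosen crossing. If some $a_i$ or $b_i$ contains none, that group of terms has the factor $f(a_i)=0$ or $f(b_i)=0$. In the remaining terms each factor contains exactly one chosen crossing, and these terms sum to the right side.

There is an $e$ with $\Gamma(e,e)>0$. If $x>0$, take $0\ne e\in A_{(2)}$, for which $z_{(2)}(x)=x(x+2)>0$. If $x<0$, take $0\ne e\in A_{(1,1)}$, for which $z_{(1,1)}(x)=x(x-1)>0$. Subtract a constant so that $e\in\ker f$.

Suppose that $\Gamma(a,a)<0$ for some $a\in\ker f$. Subtracting a multiple of $e$, we can arrange that $\Gamma(a,e)=0$ while keeping $\Gamma(a,a)<0$. Then (9) gives
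$$f\big(ae^{k-1}\vee_kae^{k-1}\big)=k!\,(k-1)!\,\Gamma(a,a)\,\Gamma(e,e)^{k-1}<0,$$
contradicting (a). This proves (c).

Uniqueness holds because $P_x$ is surjective and invariant polynomials separate the orbits of a compact group.

Finally, Lemma 4 gives
$$f_R(\rho_i\cdot T)=\varepsilon^i\,(\rho_i(R),T(R)),\qquad f_R(\rho_i\cdot\rho_i)=\varepsilon^i\,\|\rho_i(R)\|^2.\tag{10}$$
So the three equations force $R$ to be an R-matrix. An R-matrix gives a link invariant, and a link invariant satisfies the three equations. ∎

## 6. Proof of Theorem 2, and examples

A join is obtained by gluing tangles. So $M_{f,j}\succeq0$ whenever the kernel $f(T\cdot T')$ is positive semidefinite on the tangles with $4j$ ends. By (3), for $|\lambda|\le2k$,
$$z_\lambda(y)>0\ \text{ if }y>2k-1,\qquad(-1)^{|\lambda|}z_\lambda(y)>0\ \text{ if }y<2-4k.\tag{11}$$

**(a)** Let $f(G)=x^{c(G)}$, where $c(G)$ is the number of link components of $G$. This is a multiplicative virtual link invariant.

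For a tangle $T$ with $4j$ ends, let $\widehat T\in B_{2j}$ be the matching of the ends induced by its open strands, multiplied by $x$ for each closed component. Then
$$f(T\cdot T')=\widehat T^{\,\mathsf T}Z_{2j}(x)\,\widehat{T'}.$$
By (11), this kernel is positive semidefinite for $j\le k$. Since $x\notin\Lambda$, Theorem 1, applied with a larger $k$, shows that $f$ is not weakly reflection positive.

**(b)** Write $x=y_1+y_2$ with $y_1$ irrational, where $y_1,y_2$ are both greater than $2k-1$ or both less than $2-4k$. Define
$$f(G)=\sum y_1^{c_1}y_2^{c_2}(-1)^{w}.$$
The sum is over all colourings of the link components with colours $1$ and $2$. Here $c_i$ counts the components of colour $i$, and $w$ counts the crossings where colour $1$ passes over colour $2$. Reidemeister moves preserve the parity of $w$. So $f$ is a multiplicative virtual link invariant with $f(\bigcirc)=x$.

Let $T$ have $4j$ ends, and let $\varphi$ be a colouring of the ends that uses colour $i$ exactly $2r_i$ times. Define $T_\varphi\in B_{r_1}\otimes B_{r_2}$ as follows. It is zero if some open strand has ends of different colours. Otherwise it is the tensor product of the two induced matchings, multiplied by $\sum y_1^{c_1}y_2^{c_2}(-1)^w$. This last sum runs over the colourings of the closed components of $T$, with $c_i$ counting closed components and $w$ counting over all crossings of $T$. Then
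$$f(T\cdot T')=\sum_\varphi T_\varphi^{\mathsf T}\big(Z_{r_1}(y_1)\otimes Z_{r_2}(y_2)\big)T'_\varphi.$$
Since $r_1+r_2=2j$ is even, (11) shows that this kernel is positive semidefinite for $j\le k$.

Let $U$ be the one-crossing tangle in which an arc passes over a closed component. Inserting $U$ in a strand multiplies the weight of a colouring by $y_1-y_2$ if the strand has colour $1$, and by $y_1+y_2$ if it has colour $2$. So inserting
$$E=\frac{x\,\delta-U}{2y_2}$$
forces the strand to have colour $1$. For a matching $L$, let $L^E$ be obtained by inserting $E$ in each arc. Then $f(L^E\cdot L'^E)=y_1^{\ell(L,L')}$.

If $f$ were weakly reflection positive, then $f=f_R$ by Theorem 1. Lemma 4 would give $Z_{2j}(y_1)\succeq0$ for all $j$. Lemma 8 would then give $y_1\in\Lambda$, a contradiction. ∎

**Examples of quaternionic R-matrices.** By (3) and (4), $z_\lambda(-2m)\ge0$ whenever $|\lambda|$ is even. So the kernels in part (a) are all positive semidefinite for $x=-2m$. Entrywise products of positive semidefinite kernels are positive semidefinite. Hence, for every real R-matrix $R$ with at least one state and every $m\geq1$, the invariant $(-2m)^{c(G)}f_R(G)$ comes from a quaternionic R-matrix. One example is $(-2)^{c(G)}$ times the number of Fox 3-colourings, which distinguishes the trefoil from the unknot.

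## 7. Proof of Theorem 3

Clearly (c) implies (b), and (b) implies (a). Assume (a).

**Step 1: $f$ is an integral of multiplicative functions.** This is the standard argument for exponentially bounded positive definite functions; see [BM].

Since $M_{f,0}\succeq0$, the form $f(ab)$ on $\mathbb R\mathcal G$ is positive semidefinite. For connected $G$ and $j\ge1$, repeated use of Cauchy–Schwarz gives
$$f(G^2a^2)\le f(a^2)^{1-2^{-j}}f(G^{2^{j+1}}a^2)^{2^{-j}}\le r_G^2\,f(a^2)^{1-2^{-j}}f(a^4)^{2^{-j-1}}.$$
Letting $j\to\infty$, we get $f(G^2a^2)\le r_G^2f(a^2)$. The connected diagrams therefore act as commuting bounded self-adjoint operators on the associated Hilbert space.

Regard the points of the compact metrizable space $\Omega=\prod_{G\text{ connected}}[-r_G,r_G]$ as multiplicative functions $\chi$. The spectral theorem gives a finite positive Borel measure $\mu$ on $\Omega$ with
$$f(a)=\int\chi(a)\,d\mu(\chi)\qquad(a\in\mathbb R\mathcal G).$$

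**Step 2: the relations hold on the support.** Let $q$ be a polynomial, let $\kappa\vdash2k$ be a hook, and let $0\ne\gamma\in A_\kappa$. Applying $M_{f,k}\succeq0$ to $q(\bigcirc)\gamma$ gives
$$\int q(\chi(\bigcirc))^2\,z_\kappa(\chi(\bigcirc))\,d\mu\ge0.$$
By polynomial approximation, $z_\kappa(\chi(\bigcirc))\ge0$ on $\operatorname{supp}\mu$. Since $[-r_\bigcirc,r_\bigcirc]\subseteq[2-4k,2k-1]$, Lemma 8 shows that $\chi(\bigcirc)$ takes values in the finite set $\Lambda\cap[2-4k,2k-1]$ on the support.

For $x$ in this set, let $q_x$ be a polynomial equal to $1$ at $x$ and $0$ at the other points of the set. The functional $a\mapsto f(q_x(\bigcirc)^2a)$ is represented by the restriction of $\mu$ to $\{\chi(\bigcirc)=x\}$. It still satisfies (a), because free circles factor out of joins. We may therefore treat each $x$ separately and assume that $\chi(\bigcirc)=x$ on $\operatorname{supp}\mu$.

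Corollary 10 now gives $f(\ker P_x)=0$. For $a\in\ker P_x$ we obtain $\int\chi(a)^2d\mu=f(a^2)=0$. So every $\chi\in\operatorname{supp}\mu$ vanishes on $\ker P_x$.

**Step 3: positivity holds on the support.** Fix $a,b\in\mathbb R\mathcal G$. The 1-join is a derivation in each argument. For a polynomial $p(u,v)$, the inequality $f(p(a,b)\vee_1p(a,b))\ge0$ therefore reads
$$\int\Big(p_u^2\,\chi(a\vee_1a)+2p_up_v\,\chi(a\vee_1b)+p_v^2\,\chi(b\vee_1b)\Big)d\mu\ge0,$$
where the partial derivatives are evaluated at $(\chi(a),\chi(b))$. Polynomials are $C^1$-dense on compact rectangles, so the inequality holds for every smooth $p$.

Apply it to $p=v\cos(tu)/t$ and to $p=v\sin(tu)/t$, and add. The mixed terms cancel, leaving
$$\int\Big(\chi(b)^2\,\chi(a\vee_1a)+t^{-2}\chi(b\vee_1b)\Big)d\mu\ge0.$$
Letting $t\to\infty$ gives $\int\chi(b)^2\chi(a\vee_1a)\,d\mu\ge0$. The functions $\chi\mapsto\chi(b)$ are dense in $C(\Omega)$ by the Stone–Weierstrass theorem. Hence $\chi(a\vee_1a)\ge0$ on $\operatorname{supp}\mu$.

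**Step 4: conclusion.** By Lemma 5, each $\chi\in\operatorname{supp}\mu$ equals $f_R$ for some $R\in W_x$. The invariant $\|R\|^2$ equals $P_x(\beta)(R)$ for some $\beta\in A$, and $\chi(\beta)$ is bounded on $\Omega$. So these $R$ lie in a fixed closed ball.

The map $R\mapsto f_R$ is continuous and injective on this ball modulo $K_x$. It is therefore a homeomorphism onto its image. Transporting $\mu$ along its inverse proves (c).

The functions $R\mapsto f_R(a)$, for $a\in\mathbb R\mathcal G$, form a unital algebra separating the points of $\mathcal X$. So the compactly supported measure in (c) is unique, again by Stone–Weierstrass.

If $\mu$ is supported on R-matrices, then $f$ is a link invariant. Conversely, if $f$ is a link invariant, then (10) gives
$$0=f\big(\bigcirc^i(\rho_i\cdot\rho_i)\big)=\int|f_R(\bigcirc)|^i\,\|\rho_i(R)\|^2\,d\mu(R)\qquad(i=1,2,3).$$
The unique element of $W_0$ is an R-matrix. Hence $\mu$ is supported on R-matrices. ∎
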